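# Reliable Computation in Planar Noisy Cellular Automata: Real Time or Constant Space with Nearly Logarithmic Redundancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much space and time a noisy cellular automaton needs in order to simulate a noiseless one. Let $L$ be the logarithm of the size of the computation. For real-time simulation, we show that (i) one extra dimension suffices, where the construction of Gács and Reif uses two, and (ii) the extra dimension needs thickness only $L^{1+o(1)}$. In particular, there is a two-dimensional real-time reliable array. For simulation in constant space, we show that every two-dimensional automaton can be simulated in two dimensions with slowdown $L^{1+o(1)}$. This improves the exponent $2+\eta$ of Gács and proves the bound that he conjectured. Both results rest on a self-repairing control layer, each level of which tolerates a number of faults nearly linear in the side of its blocks.

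## I. Introduction

### A. Motivations and Main Contributions

A cellular automaton is an array of identical finite-state cells that interact only with their neighbors. It is a demanding setting for von Neumann's problem of reliable computation [1]. The rule is the same at every place and time, so any error-correcting organization must be stored in the cells, where the noise can destroy it.

Suppose that the simulated automaton has side $N$ and runs for $T$ steps, and that the simulation may fail with probability $\delta$. Write $L=\ln(NT/\delta)$. The *space redundancy* is the factor by which the number of cells grows. The *time redundancy* is the factor by which the number of steps grows.

Two classical constructions mark the ends of the tradeoff between these quantities. Gács and Reif [3] simulate a $d$-dimensional automaton with no slowdown, but need dimension $d+2$. Their space redundancy is $O(L^2)$ by the analysis of Berman and Simon [4]. Gács [7] works in the plane with constant space redundancy and time redundancy $O(L^{2+\eta})$, for any $\eta>0$. He later conjectured that this can be reduced to $L^{1+\eta}$ (see the discussion after Theorem 5.8 in the arXiv version of [8]). We improve both constructions.

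*1) Real time with one extra dimension:* In Section VI, we simulate every $d$-dimensional automaton in dimension $d+1$, step for step. On the infinite lattice, each cell shows the correct symbol with high probability at every time. On a finite lattice, thickness $L^{1+o(1)}$ suffices. If the input is encoded symbol by symbol, as it is here and in [3], then the extra dimension is necessary, and so is thickness $\Omega(\log(N/\delta))$.

*2) Constant space in the plane:* In Section VII, we simulate every two-dimensional automaton of side $N$ on at most $N^2$ noisy cells, with time redundancy $L^{1+o(1)}$. This proves Gács's conjecture.

In both results, the alphabet and the rule are independent of $N$, $T$ and $\delta$, and $L^{1+o(1)}$ stands for $L\cdot 2^{O((\log L)^{2/3})}$.

| | Simulated dimension | Noisy dimension | Space redundancy | Time redundancy |
|---|---|---|---|---|
| [3], [4] | $d$ | $d+2$ | $O(L^2)$ | $1$ |
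| Theorem 2 | $d$ | $d+1$ | $L^{1+o(1)}$ | $1$ |
| [7] | $2$ | $2$ | $O(1)$ | $O(L^{2+\eta})$ |
| Theorem 3 | $2$ | $2$ | $O(1)$ | $L^{1+o(1)}$ |

### B. Related Works

Hierarchical self-simulation is due to Gács [6], [8]. He also introduced the use of Toom's rule [2] to maintain the hierarchy in the plane, and codes whose rates tend to one along the hierarchy [7]. Our treatment of self-reference with growing blocks follows Durand, Romashchenko and Shen [13]. To our knowledge, all earlier reliable automata with fewer than two extra dimensions have a slowdown that grows with the computation.

Tsirelson [9] stores a bit on a line using a hierarchy of repetition codes and a rule that depends on place and time; see also [10]. Our real-time scheme uses a hierarchy of this kind, in which each stored bit is replaced by a running copy of the simulated automaton.

Dünnweber, Styliaris and Trivedi [11] combine Toom's rule with self-simulation in a planar quantum automaton, with polylogarithmic redundancy in both space and time. They note that their structure can drive many one-dimensional codes in parallel. Pattison, Haah and Preskill [12] give a planar processor whose layout is hard-wired.

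Several other tools are borrowed:

- Restoration by expanders comes from Pippenger [14].
- Computing on product Reed–Solomon codes, by rows and then by columns, comes from Spielman [15]. The multiplication step is that of packed secret sharing [16].
- Three-valued logic is used as in metastability-containing circuits [18].
- The observation that $O(\ell)$ faults can fill a region of side $\ell$ under Toom's rule is due to Fernández and Toom [17].

## II. Notation and Preliminary Results

All distances are in the $\ell_\infty$ norm. A set of lattice points is *connected* if it is connected by steps of length one. The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on the simulated rule, but not on the level, the noise or the size of the array.

**Lemma 1.** There is a constant $D\ge 2$ with the following property. For each $n$ that is a power of $4$, there are maps $\pi_1,\dots,\pi_D:[n]\to[n]$, computable in time polylogarithmic in $n$, such that whenever $|S|\le n/4$, at most $|S|/2$ indices $b$ have $\pi_i(b)\in S$ for $D/2$ or more values of $i$.

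*Proof.* Take a fixed power of the Margulis–Gabber–Galil graph [19, Sec. 8] whose nontrivial eigenvalues are at most $D/8$ in absolute value. If $S'$ is the set of such indices, the expander mixing lemma gives $|S'|/2\le |S'|/4+\sqrt{|S||S'|}/8$. ∎

Let $G$ be a set of space-time points $(x,z,t)$ whose times are bounded below. Its *closure* $\mathrm{cl}(G)$ is the smallest superset of $G$ that contains $(x,z,t+1)$ whenever it contains two of $(x,z,t)$, $(x+1,z,t)$ and $(x,z+1,t)$. A finite connected set is *dense* if at least a quarter of its points lie in $G$.

**Lemma 2** ([2], [4]; Explanation Tree Lemma in [5]). If $G\subset\mathbb Z^3$, every point of $\mathrm{cl}(G)$ lies in a dense set.

Let $\mathrm{RS}_K$ be the code of evaluations, on the field $\mathbb F_Q$, of the polynomials of degree less than $K$.

**Lemma 3** (Systolic algorithms [20], [21]). Consider a line of $Q$ processors, each of which knows its position and holds $O(1)$ field elements and counters. In $O(Q)$ rounds of local communication and arithmetic, the line can:

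1. extend the first $K$ symbols to a codeword of $\mathrm{RS}_K$;
2. given a radius below half the minimum distance, replace a word by the codeword within that radius, or by zero if there is none.

For $Q=2^e$, circuits for the field operations can be constructed in time polynomial in $e$ [22].

## III. System Model and Problem Formulations

### A. Noisy Automata

A cellular automaton has a finite alphabet and one rule, which gives the next state of a cell from the states at distance at most one. The lattice is $\mathbb Z^\nu$ or a torus. The simulated automaton has rule $g$ and noiseless trajectory $\xi_0,\xi_1,\dots$.

A *run* of the simulating automaton is a random sequence of configurations that starts from a prescribed one. A point $(p,t)$ with $t\ge1$ is a *fault* if the state of $p$ at time $t$ is not the one given by the rule.

**(A.1) Noise:** For every finite set $A$ of space-time points, all points of $A$ are faults with probability at most $\epsilon^{|A|}$.

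The states at faults are arbitrary, and no independence is assumed.

### B. The Two Problems

In the *real-time problem*, cells have coordinates $(x,z)$, where $x$ is a simulated site and $z$ ranges over $\mathbb Z$ or $\mathbb Z_M$. The encoding must be *column-wise*: the initial contents of column $x$ depend only on $x$ and $\xi_0(x)$. The symbol $\xi_t(x)$ must be readable from column $x$ at time $t$.

In the *constant-space problem*, both automata are planar. A fixed block code encodes each square patch of $\xi_0$ in a square patch of cells. A fixed block decoder must recover $\xi_t$ at time $St$. The goal is to minimize $S$ with $O(N^2)$ cells.

## IV. Main Techniques: Levels and Rare Families

Each of our automata has two layers. The *control layer* is independent of the input and issues signals. The *payload layer* holds the computation and obeys the signals.

Both layers are organized in levels $j\ge j_0$, where level $j_0$ is physical. A control cell of level $j+1$ is represented by a $Q_j\times Q_j$ square of level-$j$ cells, called a *colony*. Its step from time $\bar t$ to $\bar t+1$ is represented by the level-$j$ times $\bar tU_j\le t\le(\bar t+1)U_j$, called *period* $\bar t$. We set

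$$Q_j=4^{j^2},\qquad U_j=2^{\kappa j}Q_j,\qquad \theta_j=2^{-\gamma j}Q_j,\qquad \tau_j=2^{-j}\theta_j,$$

$$B_j=\prod_{j_0\le i<j}Q_i,\qquad H_j=\prod_{j_0\le i<j}U_i .$$

The integers $\gamma$ and $\kappa$ are chosen large, then $j_0$ is chosen large, and finally $\epsilon$ is taken small. The constants $c$ and $C$ do not depend on $j_0$. We drop the subscript $j$ when it is clear.

### A. Rare Families

A *cube* is specified by its lowest corner and its side $\ell\ge1$. The *weight* $w(\mathcal A)$ of a family of cubes is the sum of their sides. A random finite family $\mathcal B$ is *$\lambda$-rare* if

$$\Pr(\mathcal A\subseteq\mathcal B)\le e^{-\lambda w(\mathcal A)}\quad\text{for every fixed family }\mathcal A .$$

For $\lambda\ge C$, the union of two $\lambda$-rare families is $\lambda/3$-rare. Indeed, there are $2^{|\mathcal A|}$ ways to split $\mathcal A$ between them, and one part has at least half the weight.

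Partition a lattice of fixed dimension into a grid of equal boxes, called *blocks*, with volume $V$ and all sides at least $\tau$. The blocks are indexed by a coarser lattice. A block is *heavy* if the cubes that meet it have total weight greater than $\tau$. An index is *calm* if no block within distance $3$ of it is heavy.

**Lemma 4.** If $\mathcal B$ is $\lambda$-rare and $\lambda\ge C\ln(2V)$, then the indices that are not calm are covered by a $c\tau\lambda$-rare family.

**Lemma 5.** Let $\mathcal B$ be a $\lambda$-rare family in planar space-time, with $\lambda\ge C$. On the infinite plane, $\mathrm{cl}(\bigcup\mathcal B)$ is covered by a $c\lambda$-rare family.

On a torus with $n$ sites and both sides at least $R\ge C$, suppose that all cubes meet the time interval $[0,T]$. Then there is a $c\lambda$-rare family that covers the closure except with probability $n(T+1)e^{-c\lambda R}$.

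*Proof.* See Appendices A and B. Both proofs apply unchanged to a disjoint union of planes. ∎

### B. Transfers and Restoration

Cells will have registers named Main, Belt and $Z_1,\dots,Z_D$. In a *transfer*, every cell copies a register to its Belt. These *tokens* then move one cell per step in a common direction, and a cell may copy a token as it passes. Two transfers let each cell read any desired cells within distance $2Q$ in its row, or in its column. A square of side $\ell$ in the (row, time) plane meets $O(\ell)$ token paths of a vertical transfer.

A *restoration* of $n\le Q$ consecutive rows consists of $\log_2Q$ rounds. In each round, row $b$ loads $Z_i$ from Main of row $\pi_i(b)$ for every $i$, and then sets Main to the majority of the $Z_i$.

All rows ought to hold the same value, and we call a register *right* if it holds that value. A step has *right operands* if it copies or keeps a right register, or takes the majority of $D$ registers of which more than half are right.

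**Lemma 6.** Suppose there are squares of total side $w\le cn$ in the (row, time) plane, such that any step that avoids them and has right operands gives a right result. Suppose Main is initially right outside a set of at most $n/8$ rows. Then:

1. At each step, in all but $n/3$ rows, Main is right, and its update avoids the squares and has right operands.
2. At the end, Main is right outside a set of at most $Cw$ rows. This set depends only on the initial set and the squares.

*Proof.* Let $S_0$ consist of the initial set and the rows that meet a square. Let $S_i'$ consist of $S_i$ and the rows whose token meets a square in the next round. Let $S_{i+1}$ consist of the rows that meet a square and the rows that read $D/2$ or more of their values from $S_i'$.

Main is right outside $S_i$ after $i$ rounds. By Lemma 1 and induction,

$$|S_i'|\le|S_i|+Cw\le n/4,\qquad |S_{i+1}|\le|S_i'|/2+w\le n/6 .$$

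The first claim follows by excluding $S_i\cup S_{i+1}$. The final set has size at most $|S_0|/Q+Cw$. Since $|S_0|/Q<1$, the second claim follows, including when $w=0$. ∎

## V. A Self-Repairing Control Layer

The control layer lives on a plane with coordinates $(x,z)$. In dimension $d+1$, each $(x_1,z)$-plane has its own copy. On a torus, there is a top level $J$, and both sides of the plane are multiples of $B_J$. On the infinite lattice, there is no top level.

### A. Self-Simulation Algorithm

A level-$j$ control cell has a *clock*

$$(a,b,u,f)\in\mathbb Z_Q\times\mathbb Z_Q\times\mathbb Z_U\times\{0,1\}.$$

Below the top level, the clock of cell $(x,z)$ at time $t$ is *right* if it equals $(x,z,t,0)$ in this set. At the top level, $f=1$.

The cell has one-bit registers Main, Belt, $Z_1,\dots,Z_D$, and $h_{j+1}$ further registers called *orders*. It outputs $h_j$ *signals*, where $h_j=2^{O(j)}$. The orders are meant to be copies of the signals of the level-$(j+1)$ cell represented by the colony. The state has $k_j=2^{O(j)}$ bits.

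The signals are specified by a *schedule*, which will be chosen separately for each payload. For each clock value, the schedule makes each signal a constant, an order, or the negation of an order. It may use orders only when $f=0$ and $u\ge U/2$. It must be independent of $j_0$ and computable in time $2^{O(j)}$.

The rule is a circuit $\mathcal C_j$ of AND, OR and NOT gates, with three parts.

- **Clock.** The next clock is the bitwise majority of three predictions: $(a,b,u+1,f)$ from the cell's own clock, $(a-1,b,u+1,f)$ from its east neighbor's clock, and $(a,b-1,u+1,f)$ from its north neighbor's clock.
- **Selector.** A subcircuit reads only the cell's own clock and selects one option for each register and each signal. The options for a register are a constant, a register of the cell, the Belt of a neighbor, $Z_1\wedge Z_2$, $Z_1\vee Z_2$, $\neg Z_1$, and the majority of the $Z_i$.
- **Outputs.** Each next register and each present signal is the OR, over its options, of the selection bit AND the option.

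Every majority is written as the OR of the ANDs of all sets of more than half of its inputs.

The selector makes each colony run Algorithm 1. Each input and each gate of $\mathcal C_{j+1}$ is assigned its own column of the colony, starting from column $1$. Columns $1,\dots,k_{j+1}$ hold the state of the represented cell, repeated in Main of every row.

**Algorithm 1: One period of the control layer**

1. **Fetch.** By $O(1)$ transfers, row $b$ copies the stored states from row $b$ of the eight neighboring colonies into the input columns.
2. **Evaluate.** Each row evaluates $\mathcal C_{j+1}$ gate by gate, moving operands by short horizontal transfers.
3. **Restore.** Run a restoration of the $Q$ rows in all columns at once.
4. **Publish.** Each row copies the signal outputs to the orders of all its cells, and the state outputs to columns $1,\dots,k_{j+1}$. All registers are then kept until the period ends.

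The definition is self-referential, and we resolve it as follows. For a Turing machine $\mathcal M$ and an integer $\alpha$, let $\mathcal C_j[\mathcal M,\alpha]$ have as its selector the standard tableau circuit for $2^{\alpha j}$ steps of $\mathcal M$ on the input $(j,\text{clock})$.

The tableau is a grid of copies of one small circuit. Hence the type and operands of any given gate can be computed in time polynomial in $|\mathcal M|$ and $\alpha j$. The rest of the circuit has size $2^{O(j)}$, independently of $\mathcal M$ and $\alpha$. Therefore the selections required by the schedule, and by Algorithm 1 for $\mathcal C_{j+1}[\mathcal M,\alpha]$, can be computed in time $O_{\mathcal M,\alpha}(2^{\alpha_0j})$, where $\alpha_0$ is independent of $\mathcal M$ and $\alpha$.

Set $\alpha=\alpha_0+1$. By the recursion theorem, there is a machine $\mathcal M$ that writes its own description and then performs this computation. For all large $j$, it halts within $2^{\alpha j}$ steps, and it defines $\mathcal C_j$.

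The circuit $\mathcal C_{j+1}$ has $2^{O(j)}$ gates. For large $j$, it therefore fits in columns $1,\dots,Q-2$, and Step 2 takes fewer than $Q$ steps. The other steps take $O((j^2+h_{j+1}+k_{j+1})Q)$ steps. For large $\kappa$, Algorithm 1 thus finishes in the first half of the period.

Initially, clocks below the top are right, each colony stores the initial state of the cell it represents, and all other registers are zero. On a torus, top cells start with $f=1$ and all other bits zero. On the infinite plane, this prescription also determines a unique configuration. Columns $0$ and $Q-1$ store nothing, and every cell has an ancestor with $x\in\{0,-1\}$.

### B. Upper Bounds on the Error Probability

We define the states of higher levels by decoding. Bit $i$ of a level-$(j+1)$ cell at time $\bar t$ is $\beta\in\{0,1\}$ if Main equals $\beta$ at time $\bar tU$ in all but $\theta$ cells of column $i$ of its colony. Otherwise, the bit is *undetermined*.

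Circuits are evaluated in three-valued logic. An AND with an input $0$ is $0$, an OR with an input $1$ is $1$, and any other gate with an undetermined input is undetermined. This defines the signals at every level. A point $(p,t+1)$ is a *level-$j$ fault* if some state bit that $\mathcal C_j$ determines from time $t$ does not have that value at time $t+1$.

Away from faults, two right predictions give a right clock. Hence, below the top level,

$$\{\text{level-}j\text{ faults and wrong clocks}\}\subseteq\mathrm{cl}(\{\text{level-}j\text{ faults}\}).\tag{1}$$

**Lemma 7.** Let $\mathcal D$ cover the level-$j$ faults and wrong clocks. Suppose $(P,\bar t+1)$ is calm for $\mathcal D$, with blocks $Q\times Q\times U$. Let $w$ be the weight of the cubes that meet the nine colonies around $P$ during period $\bar t$. Then:

1. The point $(P,\bar t+1)$ is not a level-$(j+1)$ fault.
2. In all but $Cw$ rows of $P$, throughout the second half of the period, each order equals the corresponding signal of $(P,\bar t)$ whenever that signal is determined.

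*Proof.* Calmness gives $w\le18\tau$. A step that begins and ends outside $\mathcal D$ has a right clock and no fault. It therefore carries out the selected option in three-valued logic.

Discard the following row indices:

- those that are exceptional for a determined bit of one of the nine colonies;
- those that meet a cube;
- those whose token meets a cube in a vertical transfer of Step 1.

They number at most $9k_{j+1}\theta+Cw\le Q/8$ when $\gamma$ is large. Horizontal transfers stay within a row. Thus, in each remaining row, every determined input of $\mathcal C_{j+1}$ arrives intact. By induction on the gates, every determined gate gets its value.

Apply Lemma 6 to the columns of the determined outputs. It leaves one common set of at most $Cw$ exceptional rows. The later steps add only rows that meet a cube. Since $Cw\le\theta$, both claims follow. ∎

**Remark 1.** A damaged colony is never required to agree on a value. An undetermined bit disappears when it is outvoted or overwritten at its own level.

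We now define the families that describe the noise. An event in finitely many cells and steps depends only on their backward cone. We delete the faults outside that cone, so all families are finite. On a torus, we also round the time horizon up to a multiple of $H_{J+1}$, consider only times within it, and discard cubes that miss it.

- $\mathcal F_{j_0}$ consists of the physical faults, as unit cubes.
- $\mathcal D_j$ is obtained from $\mathcal F_j$ by Lemma 5.
- $\mathcal F_{j+1}$ is obtained from $\mathcal D_j$ by Lemma 4, with blocks $Q\times Q\times U$.
- $\mathcal P_{j+1}$ is the union of the two families obtained from $\mathcal P_j$ and from $\mathcal D_j$ by Lemma 4.

The families $\mathcal P_j$ describe payload failures. For each payload, we will specify a $\frac12\ln(1/\epsilon)$-rare family $\mathcal P_{j_0}$ and blocks of volume $e^{O(j^3)}$. Put

$$\lambda_{j_0}=\tfrac12\ln(1/\epsilon),\qquad \lambda_{j+1}=c_0\tau_j\lambda_j,$$

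where $c_0$ is a small constant.

**Lemma 8.** The families $\mathcal F_j$ and $\mathcal P_j$ are $\lambda_j$-rare, and $\mathcal D_j$ is $c\lambda_j$-rare. On the infinite lattice, $\mathcal F_j$ covers the level-$j$ faults, and $\mathcal D_j$ covers these faults and the wrong clocks.

On a torus $\Lambda$, with horizon $T$ and large $J$, these coverings hold and $\mathcal F_J=\mathcal P_J=\emptyset$, except with probability

$$|\Lambda|\,T\exp\!\big(-B_J2^{-CJ^2}\big).\tag{2}$$

*Proof.* For large $j_0$, we have $c_0\tau_j\ge4$. For small $\epsilon$, it follows that

$$\lambda_j\ge4^{j-j_0}\lambda_{j_0}\ge Cj^3 .\tag{3}$$

So Lemmas 4 and 5 apply at every level. The coverings follow by induction from (1) and Lemma 7.

The recursion also gives $\lambda_j\ge B_j2^{-Cj^2}$. On a torus, apply Lemma 5 at level $j<J$ with $R=B_J/B_j$. Its exponent $c\lambda_jR$ is at least $B_J2^{-CJ^2}$. A union bound over cubes treats $\mathcal F_J$ and $\mathcal P_J$ with the same exponent. All remaining factors are $e^{O(J^3)}$ and are absorbed by increasing $C$. ∎

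Given $L$, choose the least sufficiently large $J$ with $B_J2^{-CJ^2}\ge C'L$, where $C'$ is a large constant. Since $\log B_J=\Theta(J^3)$, minimality gives $J^3=O(\log L)$ and

$$B_J\le H_J\le 2^{O(J)}H_J\le L\cdot2^{O((\log L)^{2/3})}.\tag{4}$$

The simulations below have space-time volume $N^dT\,e^{O(J^3)}$. For this $J$, the bound (2) is therefore at most $\delta$ whenever $\ln(NT/\delta)\le L$.

## VI. Real-Time Simulation with One Extra Dimension

### A. A Lower Bound on the Thickness

The following argument is of the same kind as the input-reading bound for noisy circuits [23].

**Theorem 1.** Fix $0<\epsilon<1$, and consider any simulating automaton with a column-wise encoding and thickness $M$.

1. Recovering the trajectory of the binary identity rule on $\mathbb Z_N^d$, with failure probability $\delta\le1/4$ under every noise satisfying (A.1), requires $M=\Omega(\log(N/\delta))$.
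2. On $\mathbb Z^d$, no finite $M$ allows the rule $\xi_{t+1}(x)=\xi_t(x)\oplus\xi_t(x+e_1)$ to be simulated forever with error probability per site bounded below $1/2$.

*Proof.* Take a uniformly random input. Mark each cell at time $1$ independently with probability $\epsilon$. Consider the sites $x$ of a grid with spacing $3$. If all cells in the columns within distance one of $x$ are marked, give them the states they would have if $\xi_0(x)$ were $0$. Allow no other faults.

This noise satisfies (A.1). It erases the grid bits independently, each with probability $p=\epsilon^{3^dM}$. For the identity rule,

$$\delta\ge\tfrac12\Big(1-(1-p)^{\lfloor N/3\rfloor^d}\Big).$$

Hence $p\lfloor N/3\rfloor^d\le4\delta$, which gives the first claim.

For the second rule and $t=2^k-1$, we have $\xi_t(0)=\bigoplus_{i=0}^t\xi_0(ie_1)$. With probability tending to one, this sum contains an erased bit. ∎

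### B. Real-Time Algorithm

Let $m\ge D+3$ be a power of $4$. A payload cell has $m$ registers, each holding a symbol of the simulated automaton. They include Main, Belt, New and $Z_1,\dots,Z_D$, and they are distinct from the control registers. Initially, every register in column $x$ holds $\xi_0(x)$.

A *source* is either the symbol maj or a pair $(\Delta,r')$, where $\Delta\in\{-1,0,1\}$ and $r'$ is a register. At every level, there is one signal for each pair $(r,\sigma)$ of a register and a source. A control cell *selects* $\sigma$ for $r$ if this signal is $1$ and the other signals for $r$ are $0$.

The physical rule updates register $r$ of $(x,z)$ as follows.

- For the source $(\Delta,r')$, apply $g$ to the registers $r'$ of the cells $(x',z+\Delta)$ with $|x'-x|\le1$.
- For the source maj, take the majority of the results for the sources $(0,Z_i)$, with a fixed default if there is none.
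- If no source is selected, use $(0,r)$.

**Remark 2.** Every register advances the computation by one step, whether it is being kept, moved or voted on. For this reason, error correction causes no delay.

Divide the rows of a colony into $m$ *bands* of $n=Q/m$ rows, one band for each register of the next level. When $f=0$, the schedule runs Algorithm 2 in the second half of each period. At all other times, and whenever $f=1$, each register $r$ is kept by selecting $(0,r)$. The schedule does not depend on the address $a$.

**Algorithm 2: One period of the real-time payload, in row $i$ of band $r$**

1. **Gather.** Run two vertical transfers of Main.
   - Copy to each $Z_k$ the token from row $i$ of band $Z_k$ of the same colony.
   - For each source $(\Delta,r')$, copy to New the token from row $i$ of band $r'$ of the colony at vertical offset $\Delta$, provided that the order $(r,(\Delta,r'))$ is $1$.
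2. **Commit.** If the order $(r,\mathrm{maj})$ is $1$, set New to the majority of the $Z_k$. Then copy New to Main.
3. **Restore.** Run a restoration of each band. Then copy Main to every register.

Only the signals for New depend on the orders.

### C. Upper Bounds on the Error Probability and the Thickness

Payload errors spread along $x$ at unit speed, so we group sites by the length of a step. A *level-$j$ segment* $X$ is the set of physical $x$ with $\lfloor x/H_j\rfloor=X$. A *site* is a pair $(X,z)$, where $z$ is a level-$j$ row. Its *crew* consists of the level-$j$ control cells in row $z$ that lie over segments within distance one of $X$.

Let $\mathcal P_{j_0}$ be the physical faults. The *big blocks* used to define $\mathcal P_{j+1}$ consist of one level-$(j+1)$ segment, $Q$ rows and $U$ times. For this purpose, each planar cube of $\mathcal D_j$ is enlarged to a full cube with the same corner and side.

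We use three definitions.

- At level $j_0$, a register of $(x,z)$ is *good* at time $t$ if it equals $\xi_t(x)$. At level $j+1$, register $r$ is good at $(\bar X,\bar z,\bar t)$ if, in all but $\theta$ rows of band $r$, Main is good at time $\bar tU$ in every level-$j$ segment inside $\bar X$.
- A source $(\Delta,r')$ is *safe* at $(X,z,t)$ if $r'$ is good at $(X',z+\Delta,t)$ for all $|X'-X|\le1$. The source maj is safe if more than half of the sources $(0,Z_k)$ are safe.
- Register $r$ is *secure* at $(X,z,t)$ if $\mathcal P_j$ does not cover $(X,z,t+1)$, and the whole crew selects the same safe source for $r$.

**Lemma 9.** At every level, a register that is secure at time $t$ is good at time $t+1$. Moreover, suppose $r$ is secure at a level-$(j+1)$ point $(\bar X,\bar z,\bar t)$.

1. If $(0,r)$ is also safe there, then at each step of the period, in all but $n/3$ rows of band $r$, Main is secure and $(0,\mathrm{Main})$ is safe in every segment inside $\bar X$.
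2. If no cube of $\mathcal P_j$ or $\mathcal D_j$ meets a big block within distance $3$ of $(\bar X,\bar z,\bar t+1)$, then all level-$j$ registers of band $r$ inside $\bar X$ are good at the end of the period.

*Proof.* At level $j_0$, the first assertion follows from the rule. Assume it at level $j$, and let $r$ be secure at $(\bar X,\bar z,\bar t)$ with source $\sigma$.

Let $w$ be the weight of the cubes of $\mathcal P_j$ and $\mathcal D_j$ that meet big blocks within distance $3$ of $(\bar X,\bar z,\bar t+1)$. Calmness gives $w\le C\tau$, and it implies that Lemma 7 applies to every colony of the crew. Each relevant cube of $\mathcal D_j$ is planar and has side at most $\tau$, so it is counted by $O(1)$ of these colonies. Hence, outside one common set of at most $Cw$ rows, the orders for $r$ name $\sigma$ throughout the crew.

Let $\Omega_u$ be the set of level-$j$ segments within distance $U-u$ of those inside $\bar X$. The set $\Omega_0$ lies within the $3^d$ level-$(j+1)$ segments around $\bar X$. Call a register of a row *right* at time $\bar tU+u$ if it is good throughout $\Omega_u$.

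Project the cubes to squares in the (row, time) plane. Consider a step that avoids the squares, has right operands, and uses no incorrect order. Its target is secure throughout $\Omega_{u+1}$, and so is right at the next time. Algorithm 2 can therefore be analyzed as a computation on a single column.

Since $\sigma$ is safe, Main is initially right in all but $3^d\theta$ rows of the source band. When $\sigma=\mathrm{maj}$, this holds for more than half of the bands $Z_k$. Squares, spoiled tokens and incorrect orders affect at most $Cw$ further indices. Thus, after Step 2, Main is right in all but $3^dD\theta+Cw\le n/8$ rows of band $r$.

Step 3 uses no orders. By Lemma 6, it leaves at most $Cw\le\theta$ exceptional rows. So $r$ is good at time $\bar t+1$. If $w=0$, there are no exceptional rows, which proves part 2.

For part 1, safety of $(0,r)$ shows that the old Main is right, and is kept securely until Step 2, in all but $3^d\theta+w$ rows. The preceding count covers the commit step, and Lemma 6 covers the restoration. Afterwards, at most $Cw$ rows are exceptional. ∎

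**Theorem 2.** For every $d\ge1$ and every $d$-dimensional rule $g$, there are a $(d+1)$-dimensional cellular automaton and constants $\epsilon_0,c>0$ such that the following hold under (A.1) with $\epsilon\le\epsilon_0$.

1. On $\mathbb Z^{d+1}$, there is a column-wise encoding such that, for every input and all $x,z,t$,
$$\Pr\big(\mathrm{Main}(x,z,t)\ne\xi_t(x)\big)\le\epsilon^c .$$
2. For every $L\ge2$, there are integers $M\le H\le L^{1+o(1)}$ with the following property. If $H$ divides $N$ and $\ln(NT/\delta)\le L$, there are a column-wise encoding on $\mathbb Z_N^d\times\mathbb Z_M$ and a fixed decoder such that, with probability at least $1-\delta$, column $x$ at time $t$ decodes to $\xi_t(x)$ for all $x$ and all $t\le T$.

*Proof.* For part 2, take $J$ as in (4), $M=B_J$ and $H=H_J$. Outside the event bounded by (2), the top level has no failures. Its control cells keep $f=1$ and select $(0,r)$ for every $r$. By Lemma 9 and induction on time, the top register Main is always secure, and $(0,\mathrm{Main})$ is always safe.

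Define the decoded value of Main at level $j+1$ as the majority of the decoded values in its band at level $j$. Applying Lemma 9(1) down the levels shows that this iterated majority equals $\xi_t(x)$ at every physical time.

For part 1, let $(X_j,z_j,t_j)$ be the level-$j$ point containing $(x,z,t)$. Choose a level $J$ with $t_J=0$. Let $E$ be the event that, for each $j<J$, no cube of $\mathcal P_j$ or $\mathcal D_j$ meets a big block within distance $10$ of $(X_{j+1},z_{j+1},t_{j+1})$. By Lemma 8 and (3),

$$\Pr(E\text{ fails})\le\sum_{j\ge j_0}e^{O(j^3)}\sum_{\ell\ge1}\ell^{d+2}e^{-c\lambda_j\ell}\le\epsilon^{c'} .$$

On $E$, we prove by downward induction that the following hold at the level-$j$ times from $\max(0,t_j-2)$ to $t_j$:

- All registers within distance $5$ of $(X_j,z_j)$ are good.
- In each of these rows, all control cells over these segments select the same sources.

At level $J$, this is true of the initial configuration. Assume it at level $j+1$. The relevant level-$j$ times lie in periods $\bar t\in\{t_{j+1}-1,t_{j+1}\}$ with $\bar t\ge0$.

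Consider the level-$(j+1)$ sites within distance $4$ of $(X_{j+1},z_{j+1})$. If $\bar t\ge1$, all their registers are secure at time $\bar t-1$. By Lemma 9(2), all level-$j$ registers inside them are good at time $\bar tU$. If $\bar t=0$, the same holds initially.

During period $\bar t$, the clocks in this region are right. By Lemma 7 with $w=0$, the orders agree with the signals above them. The selections are therefore constant along rows.

Within one period, a register depends only on data within one level-$(j+1)$ segment along $x$ and three colonies along $z$. So all level-$j$ registers inside the sites within distance one of $(X_{j+1},z_{j+1})$ remain good. This completes the induction, and level $j_0$ gives the theorem. ∎

**Remark 3.** By Theorem 1, the dimension in Theorem 2 is optimal for column-wise encodings. When $T$ is polynomial in $N$, the exponent of $L$ is optimal as well.

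## VII. Constant-Space Simulation in the Plane

### A. The Code and the Operations

Let $e_j=\log_2Q_j$, $K_j=(1-2^{-j})Q_j$ and $q_j=K_j/4$ for $j\ge j_0$. Put $q_i=1$ for $1\le i<j_0$.

A *lane* of level $j$ is an element of $\prod_{i<j}\{0,\dots,q_i-1\}^2$. It has one horizontal and one vertical digit for each $i<j$. A *register* holds one bit per lane, so a physical register is a single bit. A *word* is a group of $16e_{j-1}$ registers. A payload cell has

$$A_j=\left\lceil\frac{16^j+2^j}{16e_{j-1}}\right\rceil$$

words. Its first word is the *scratch word*, and the first register of that word is the *port*.

There is one signal for each of the following $2^{O(j)}$ operations.

- Write to a register a Boolean function of at most two registers of the cell, lane by lane.
- Copy to a register the port of one of the four neighbors.
- Copy one register to another while moving one digit of the lane index. A *step* changes the digit by $+1$ or $-1$ without wrapping. A *wrap* moves the last value of the digit to the first, or conversely. Lanes that receive nothing become zero.

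A physical cell executes an operation if its signal is the only one equal to $1$. Otherwise, it does nothing.

An *array* is a group of $e_j$ registers in every cell of a colony. In each lane, it is a $Q\times Q$ matrix over $\mathbb F_Q$. Each level-$(j+1)$ word is stored in one array, as a codeword of $\mathrm{RS}_K\otimes\mathrm{RS}_K$ in every lane. The $K\times K$ corner of the codeword is cut into $16$ *tiles* of side $q_j$. The $e_j$ bit planes of the $16$ tiles are the registers of the word.

The stored arrays use

$$e_jA_{j+1}\le16^j+2^{j-3}+e_j$$

registers. At least $2^{j-1}$ remain, which suffices for the scratch word and for polynomially many work registers in $j$.

Physical words are always *determined*. A level-$(j+1)$ word is determined if, outside some $\theta$ rows and $\theta$ columns, its array lies in determined words and agrees with a codeword in every lane. That codeword is unique, and it gives the value of the word.

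In this section, $\mathcal P_j$ covers pairs consisting of a level-$j$ cell and a period. The family $\mathcal P_{j_0}$ consists of the pairs in which some step is a physical fault. It is $(\ln(1/\epsilon)-\ln U_{j_0})$-rare. To form $\mathcal P_{j+1}$, use blocks $Q\times Q\times U_{j+1}$ for $\mathcal P_j$, and blocks $Q\times Q\times U_jU_{j+1}$ for $\mathcal D_j$.

A cell is *healthy* in a period if $\mathcal P_j$ does not cover the pair. We will prove that a healthy cell has three properties during that period.

**(S1)** A determined word keeps its value when all operations that write to it have signal $0$.

**(S2)** Suppose one signal is $1$, all others are $0$, and the words read and written by the operation are determined. Then the operation is executed, and the written word remains determined.

**(S3)** After $Q_j$ consecutive steps in which all signals are $0$, all words of the cell are determined.

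### B. Constant-Space Algorithm

The schedule is a sequence of *phases*. Each phase is preceded by $Q$ idle steps, so that (S3) applies. There are three kinds.

- In a *local phase*, each cell computes on its own registers.
- In a *line phase*, each row, or each column, of a colony computes separately and reads nothing outside itself.
- In a *scratch phase*, only scratch words are written.

Orders and communication between colonies occur only in scratch phases. Each phase takes $Q\,j^{O(1)}$ steps.

Put $\rho=2^{-j-2}Q$. The minimum distance of $\mathrm{RS}_K$ exceeds $4\rho$. To *decode* a line means to apply Lemma 3 with radius $2\rho$. A *sweep* decodes each row of an array and applies an $\mathbb F_Q$-linear map $\mathrm{RS}_K\to\mathrm{RS}_K$ to it. It then does the same to each column, possibly with a different map.

Sweeps and local phases can compute the effect of any level-$(j+1)$ operation on its target array, as follows.

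- A sweep extracts any tile, as a work array of degree less than $q_j$ in each variable.
- Such arrays are added and scaled locally. Their pointwise product has degree less than $K$ in each variable, so a further sweep reduces its degree. Thus we can evaluate arithmetic circuits on tiles.
- Each bit of a field element $y$ has the form $\sum_{i<e_j}(\beta y)^{2^i}$, and Boolean functions are polynomials. This gives the Boolean operations.
- A move of digit $j$ is a linear map on rows or columns. A move of a lower digit is applied directly to the $e_j$ registers of the array, since it commutes with the encoding.
- To write a bit plane, multiply the difference between its new and old values by the corresponding basis element. A sweep produces the codeword with this tile in the target position and zeros in the other tiles. Add it to a copy of the target array.

All the linear maps used are compositions of shifts, masks and the extension in Lemma 3. Each operation takes $j^{O(1)}$ phases.

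**Algorithm 3: Second half of a period of the constant-space payload, for $f=0$**

1. **Fetch.** Copy the first stored array of each of the four neighboring colonies to a work array. Move one bit plane at a time: shift it $Q$ cells through the ports in a scratch phase, and save it in a local phase.
2. **Execute.** For each level-$(j+1)$ operation in turn:
   - Compute the candidate value of its target array.
   - In a scratch phase, clear the port, and then set it to $1$ with the corresponding order as the signal.
   - In a local phase, replace the target by the candidate wherever the port is $1$.
3. **Repair.** For each stored array, do the following in every lane.
   - (a) Decode the rows. Then decode the columns, and mark each entry changed by the column decoding.
   - (b) In a scratch phase, process the cells in increasing order of $a+b$. A cell *claims* its entry if the entry is marked and no earlier entry of its row or column is claimed. Two bits passed between neighbors suffice.
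   - (c) Each column finds its first entry that is both marked and claimed. It writes that row index, or "none", in all its cells.
   - (d) Each row counts the distinct indices written in it. If there are more than $2\rho$, the row sets its part of the array to zero. Otherwise, it decodes.

For (d), the indices are streamed along the row, cell $i$ records whether $i$ occurs, and the records are summed. The whole algorithm has $2^{O(j)}$ phases, each a loop over a circuit of size $j^{O(1)}$. So it is a valid schedule, and it fits in half a period when $\kappa$ is large.

**Remark 4.** Row and column decoding alone need not turn an arbitrary array into a product codeword. Steps (b)–(d) guarantee that they do in a period without faults, and these steps are harmless when the array is already close to a codeword.

### C. Upper Bounds on the Error Probability and the Slowdown

**Lemma 10.** Healthy cells satisfy (S1)–(S3) at every level.

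*Proof.* This is immediate at level $j_0$. Assume it at level $j$. Consider one step of a healthy level-$(j+1)$ cell $P$, which is one period at level $j$.

Call a row index or a column index *damaged* if, in one of the nine colonies around $P$, it contains a cell that is unhealthy or meets $\mathcal D_j$ during this period. By calmness, there are at most $C\tau\le\theta$ damaged indices of each kind, and Lemma 7 applies.

By (S3) at level $j$, all words in an undamaged line are determined at the start of each phase. Hence the line executes local phases, and phases along itself, exactly. By (S1), a scratch phase changes none of its other words.

Call an index *bad* if at least one of the following holds:

- it is damaged;
- it is an exceptional row of Lemma 7;
- it is initially exceptional for a determined word of $P$, or for a determined scratch word of a neighbor.

For large $\gamma$, there are at most $(A_{j+1}+6)\theta\le\rho$ bad indices of each kind. Call an array *correct* if it agrees with its intended codeword outside the bad rows and columns.

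*1) Fetch and Execute.* The array of each determined word starts out correct. Local phases preserve correctness. So does a sweep: each row that is not bad has at most $\rho$ errors and is decoded exactly, after which the same is true of each undamaged column. Arrays that are not written also remain correct.

In Step 1, the shift along an undamaged line is exact. An undetermined scratch word beyond the source colony can spread only one cell per step, so it stays behind the tokens being fetched. Thus the fetched array is correct whenever the neighbor's scratch word is determined.

In Step 2, a determined signal reaches the port in every cell outside the bad rows and columns. A signal $0$ leaves a correct target correct. A signal $1$ installs the candidate, which is correct when the words involved are determined. An undetermined signal can spoil only its own target array, because the scratch words become determined before they are used.

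Therefore, under the hypotheses of (S1) or (S2), the array concerned is correct when Step 3 begins.

*2) Repair of a correct array.* In (a), every undamaged column is decoded to its intended value and marks entries only in bad rows. Whatever happens in (b), such a column reports a bad row or "none" in (c). The damaged columns contribute at most $\rho$ other indices.

An undamaged row therefore sees at most $2\rho$ distinct indices. It decodes, and it obtains its intended value. Later phases can alter this array only in damaged lines. So the word is determined and has the intended value, which proves (S1) and (S2).

*3) Repair in a period with no damaged index.* Let the array be arbitrary, and fix a lane. Let $Y$ be the result of the row decoding in (a), and let $Y'$ be the result of the column decoding. All rows of $Y$ and all columns of $Y'$ are codewords.

The claimed entries form a maximal matching, between rows and columns, among the entries where $Y\ne Y'$. Every row counts exactly the size of this matching. If the size exceeds $2\rho$, the array becomes zero.

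Otherwise, let $I$ be the unmatched rows and $I'$ the unmatched columns. Both have at least $Q-2\rho\ge K$ elements, and maximality gives $Y=Y'$ on $I\times I'$. Every row and every column of this subarray is a restricted codeword. Hence the subarray extends to a product codeword $Y^*$.

Each column of $Y'$ indexed by $I'$ is a codeword that agrees with $Y^*$ on $I$, so it equals that column of $Y^*$. Each row of $Y'$ is then within distance $2\rho$ of the same row of $Y^*$, and step (d) produces $Y^*$. In either case, every stored word becomes determined.

*4) Property (S3).* Consider $Q_{j+1}$ consecutive idle steps of $P$ within one level-$(j+1)$ period in which it is healthy. The cubes that meet the nine colonies during that entire period have weight at most $C\tau_j$. They affect at most $C\tau_j<Q_{j+1}$ of these steps.

So at least one of the steps has no damaged index. It makes all words determined by part 3, and (S1) keeps them determined. ∎

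**Theorem 3.** For every two-dimensional rule $g$, there are a two-dimensional cellular automaton and $\epsilon_0>0$ with the following property. For every $L\ge2$, there are integers $B\le W$ and $S$, all at most $L^{1+o(1)}$, an encoder from $W\times W$ patches to $B\times B$ patches, and a corresponding decoder.

Suppose that $W$ divides $N$, that $\ln(NT/\delta)\le L$, and that (A.1) holds with $\epsilon\le\epsilon_0$. Encode $\xi_0$ on $\mathbb Z_N^2$ patch by patch, using $(NB/W)^2\le N^2$ cells. Then, with probability at least $1-\delta$, the configuration at time $St$ decodes to $\xi_t$ for every $t\le T$.

*Proof.* It remains to give the schedule for $f=1$. Fix a Boolean circuit for $g$. Choose an integer $s$ such that $16^s$ is at least a large constant times the number of inputs and gates of this circuit. Take $j_0\ge s+2$ and $J$ as in (4), and set

$$B=B_J,\qquad W=4^{J-s}\prod_{j_0\le j<J}q_j=4^{j_0-s}B_J\prod_{j_0\le j<J}(1-2^{-j})\ge B_J .$$

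Each top cell holds a $W\times W$ patch. One bit plane of the patch occupies a square of $4^{J-s}\times4^{J-s}$ registers. The register index is the most significant digit of each coordinate, and the lane digits are the others. A top cell has at least $16^J$ registers. This gives room for one bit plane for each input and gate of the circuit, together with workspace.

A shift of a bit plane by one position is an addition with carries. The new value of a register is the XOR of the following terms:

- for each $i<J$, its old value after a wrap of every digit below $i$ and a step of digit $i$;
- the preceding register after a wrap of every digit.

At the edge of a patch, the preceding register is read from a neighbor through the port. Thus the nine inputs of $g$ can be aligned, and its circuit evaluated, with $2^{O(J)}$ operations.

Pad this program to a length $S_0=2^{O(J)}$ that is a power of two. Then $S_0$ divides $U_J$. At clock value $u$, a top cell issues instruction $u\bmod S_0$. This schedule does not depend on $j_0$, because the absent digits have radix one. Put $S=S_0H_J$. By (4), both $S$ and $W$ are at most $L^{1+o(1)}$.

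Initially, all words at all levels are encoded exactly. Outside the event bounded by (2), the top control cells have no faults, so their clock fields $u$ and $f$ stay correct. All top payload cells are healthy as well. By Lemma 10, they execute the program exactly, and they hold $\xi_t$ at physical time $St$.

The decoder works upward through the levels, decoding each array by rows and then by columns. By induction on the level, it returns the value of every determined word. In particular, it returns $\xi_t$. ∎

**Remark 5.** The encoder is a linear code on the payload together with a fixed control pattern. The decoder is local to a patch and independent of $t$. Neither performs any of the simulated computation.

## VIII. Conclusions

We have given reliable planar automata at both ends of the tradeoff between space and time. One has no slowdown, and the other has constant space redundancy. In each, the remaining redundancy is $L^{1+o(1)}$. The first also lowers the number of extra dimensions for real-time simulation from two to one, which is optimal for column-wise encodings.

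Several questions remain. We do not know whether the term $o(1)$ can be removed, and we prove no lower bound on the slowdown in Theorem 3. Our alphabets are very large and our noise thresholds are very small. Finally, the automata are synchronous and start from a prepared control pattern. It would be useful to know whether the same bounds hold with the asynchronous updates or the self-organization of [8].

## Appendix A: Proof of Lemma 4

Let the lattice have dimension $\nu$. We create coarse cubes of two kinds, each with a *witness* contained in $\mathcal B$.

- A cube of side $\ell>\tau$ meets at most $\lceil\ell/\tau\rceil+1$ blocks in each direction. Cover the indices within distance $3$ of these blocks by one coarse cube of side $\lceil\ell/\tau\rceil+7\le9\ell/\tau$. Its witness is the original cube.
- For each heavy block that meets only cubes of side at most $\tau$, take the coarse cube of side $7$ centered at its index. Its witness is the family of all cubes that meet the block.

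These coarse cubes cover the indices that are not calm. Keep one witness for each distinct coarse cube. The witnesses have three properties:

- A coarse cube of side $s$ has a witness of weight at least $\tau s/9$.
- All cubes of a witness meet one block, which is determined by the corner of the coarse cube.
- Each original cube belongs to at most $2^\nu$ witnesses.

At most $V\ell^\nu\le(2^\nu V)^\ell$ cubes of side $\ell$ meet a given block. Summing over compositions of $w$, there are at most $(2^{\nu+1}V)^w$ possible witnesses of weight $w$ for a given coarse cube. Therefore, given distinct coarse cubes with sides $s_1,s_2,\dots$ are all present with probability at most

$$\prod_i\ \sum_{w\ge\tau s_i/9}\big(2^{\nu+1}V\,e^{-2^{-\nu}\lambda}\big)^w\le\exp\Big(-c\tau\lambda\sum_is_i\Big).\qquad∎$$

## Appendix B: Proof of Lemma 5

*1) Replacing cubes by crosses.* To the cube $[x-\ell+1,x]\times[z-\ell+1,z]\times[t,t+\ell-1]$, associate the cross

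$$\{(x+i,z,t-2\ell),\ (x,z+i,t-2\ell):-\ell<i\le3\ell\}.$$

It has fewer than $8\ell$ points. After $s\le3\ell$ steps, its closure contains both arms for $-\ell<i\le3\ell-s$.

Let $0\le a,b<\ell$. By induction on $a+b$, using the north and east neighbors, the closure contains $(x-a,z-b)$ after $s$ steps whenever $a+b\le s\le3\ell$. So it contains the cube. If $G$ is the union of the crosses of the cubes in $\mathcal B$, then $\mathrm{cl}(\bigcup\mathcal B)\subseteq\mathrm{cl}(G)$.

If a fixed set $A$ lies in $G$, then some subfamily of weight at least $|A|/8$ has all its crosses meeting $A$. Each point lies in at most $8\ell$ crosses of cubes of side $\ell$. A union bound gives

$$\Pr(A\subseteq G)\le e^{-\lambda|A|/16}\exp\Big(|A|\sum_{\ell\ge1}8\ell e^{-\lambda\ell/2}\Big)\le e^{-c\lambda|A|}.\tag{5}$$

*2) Covering the closure.* By Lemma 2, each $p\in\mathrm{cl}(G)$ lies in a dense set $S_p$. Let $v_p=|S_p|$. Since $G$ is finite, so is its closure.

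Go through the sets $S_p$ in decreasing order of size, and keep each one that is disjoint from those already kept. Every $S_p$ meets a kept set $S_q$ with $v_q\ge v_p$. Hence the cubes of side $4v_q-3$ centered at the kept points $q$ cover the closure.

There are at most $(26e)^v$ connected sets of size $v$ that contain a given point, and each has $2^v$ subsets. The kept sets are disjoint. By (5), given distinct cubes with parameters $v_1,v_2,\dots$ are all present with probability at most

$$\prod_i(52e)^{v_i}e^{-c\lambda v_i/4}.$$

For large $\lambda$, the covering family is therefore $c'\lambda$-rare.

*3) The torus.* Estimate (5) remains valid. Lift $G$ periodically to the infinite plane. Call the outcome *exceptional* if some cube of $\mathcal B$ has side greater than $R$, or if the lift has a dense set with between $R/30$ and $R$ points.

A connected set with at most $R$ points projects injectively to the torus, so (5) applies to it. If no cube has side greater than $R$, then $G$ lies in the times $[-3R,T]$. A union bound therefore shows that the exceptional event has probability at most $n(T+1)e^{-c\lambda R}$.

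Now consider a dense set with more than $R$ points, and put $s=\lceil R/30\rceil$. Root a spanning tree of the set, and repeatedly remove a minimal rooted subtree with at least $s$ vertices. Attach the remainder to the last piece. Since degrees are at most $26$, this partitions the set into connected pieces with between $s$ and $27s\le R$ points. At least one piece is dense.

Thus, outside the exceptional event, every dense set projects injectively, and the argument of part 2 applies on the torus. On the exceptional event, we take the covering family to be empty. ∎
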